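\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{thm}{section}
\numberwithin{equation}{section}

\newcommand{\zz}{{\overline{z}}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sv}{{\mathrm{sv}}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sR}{{\mathcal R}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}

\title[Feynman periods and single-valued multiple zeta values]{Feynman periods in even dimensions and single-valued multiple zeta values}
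\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Schnetz proved that the four-dimensional Feynman periods of sequential graphs are single-valued multiple zeta values. We extend this to all graphs of vertex width three, to all even dimensions, and to all Laurent coefficients in the edge weights at every integer point. Conversely, the weighted zig-zag periods span all single-valued multiple zeta values. The proof reduces the integrals to two dimensions. For a 3-connected graph such a reduction exists if and only if the vertex width is at most three. For every non-planar graph some Laurent coefficient fails to be single-valued, provided the known period of $K_{3,4}$ is not single-valued, as the period conjecture predicts.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Feynman periods}
Let $G$ be a graph with $n+1$ vertices and edge set $E$. Graphs may have multiple edges. Unless stated otherwise they are 2-connected: they are connected, they have at least two edges, and any two edges lie on a common cycle.

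Fix an even dimension $d=2k\geq2$. Place the vertices at points $x_v\in\RR^d$ and write $Q_e=\|x_v-x_w\|^2$ for an edge $e=vw$. Two vertices, labeled 0 and 1, sit at the origin and at a unit vector $\one$. For edge weights in the affine space
$$\Aff_k=\Big\{\nu\in\CC^E:\ \sum_e\nu_e=kn\Big\}$$
the \emph{period function} of $G$ is
\begin{equation}\label{Pdef}
P^{(d)}_G(\nu)=\Bigg(\prod_{v\neq0,1}\int_{\RR^d}\frac{\dd^dx_v}{\pi^k}\Bigg)\prod_eQ_e^{-\nu_e}.
\end{equation}
It does not depend on the choice of 0 and 1, and it continues meromorphically to $\Aff_k$ (see \S\ref{prelim}). For a primitive graph in four dimensions its value at $\nu_e=1$ is the usual period $P(G)$. Derivatives with respect to $\nu$ insert logarithms into the integrand, as self-energy corrections do.

Let $\Per(G)$ be the $\QQ$ vector space spanned by the convergent integrals (\ref{Pdef}) with positive integer weights, in all even dimensions. This is the space of periods of $G$ with arbitrary numerators considered in \cite{BrFeyn}, \cite{coact}.

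\subsection{Sequential graphs}
Let $\sL_w(z)$ be Brown's single-valued multiple polylogarithm of a word $w$ in 0 and 1 \cite{BrSVMP}. The regularized values $\sL_w(1)$ span the $\QQ$ algebra $\sH^\sv$ of single-valued multiple zeta values (MZVs) \cite{Bsv}. The length of $w$ is the weight of $\sL_w(1)$.

For a word $w$ of length $r$ in $0,1,2$, take a path with $r$ vertices. Join its $i$th vertex to 0, to 1, or to both, according as the $i$th letter is 0, 1, or 2. This is the sequential graph $G_w$. We write $\widehat G_w$ for $G_w$ with an additional edge $01$, and $w^{\{m\}}$ for $m$ copies of $w$. The zig-zag graph $Z_\ell$ has the vertices $0,\ldots,\ell$, the edges $ij$ with $|i-j|\in\{1,2\}$, and one more edge from $0$ to $\ell$. The planar dual of $Z_{2m+3}$ is $\widehat G_{2(01)^{\{m\}}2}$ \cite{GF}.

In \cite{GF} O. Schnetz proved that the four-dimensional periods $P(G_{2w2})$ are integer linear combinations of the numbers $\sL_v(1)$, and he determined them modulo products. His results entered the proof of the zig-zag conjecture \cite{ZZ}. They concern one value of the period function in one dimension. We show that single-valuedness is a property of the whole function in every even dimension.

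\subsection{Vertex width three}
A graph has \emph{vertex width} at most three if its edges can be ordered so that every initial segment shares at most three vertices with the remaining edges \cite{BrFeyn}. Wheels, zig-zags and sequential graphs are examples.

Let $\sF=\{K_5,K_{3,3},O,H,C\}$. Here $O$ is the octahedron, $H$ arises from $O$ by replacing one triangle with a three-valent vertex, and the cube $C$ arises by doing the same to the opposite triangle as well. Graphs of vertex width at most three have no minor in $\sF$. For simple 3-connected graphs the converse holds \cite[theorem 1]{BCDY}.

\begin{defn}
Let $F$ be a meromorphic function on a complex affine space defined over $\QQ$. We say that $F$ has a \emph{single-valued expansion} at a rational point $m$ if there is a polynomial $b\neq0$ with rational coefficients such that $bF$ is holomorphic at $m$ with all Taylor coefficients in $\sH^\sv$.
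\end{defn}

In this case the Laurent coefficients of $F$ at $m$ lie in $\sH^\sv$ along every rational line that is not contained in the polar locus (lemma \ref{svlem}).

\begin{thm}\label{mainthm}
Assume that $G$ has no minor in $\sF$. Then, for every even $d\geq2$, the function $P^{(d)}_G$ has a single-valued expansion at every integer point. In particular, $\Per(G)\subseteq\sH^\sv$.
\end{thm}

It follows that the constructible periods of \cite{GF} lie in $\sH^\sv$ for all integer weights and all even dimensions (corollary \ref{constrcor}).

The coefficients in theorem \ref{mainthm} were known to be MZVs. For $K_4$ this is due to I. Bierenbaum and S. Weinzierl \cite{BW}, and for vertex width three to F. Brown \cite{BrFeyn} and E. Panzer \cite{Panzer}. The MZV statement also covers the expansion in $d$. We have to keep $d$ fixed, because that expansion contains $\zeta(4)$ already for $K_4$.

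\subsection{Zig-zag graphs}
The algebra $\sH^\sv$ in theorem \ref{mainthm} cannot be replaced by a smaller space.

\begin{thm}\label{zigzagthm}
For $r\geq2$, every single-valued MZV of weight at most $r$ lies in $\Per(Z_{2r-1})$. Hence
$$\sum_{\ell\geq3}\Per(Z_\ell)=\sH^\sv.$$
\end{thm}

Recently J.-L. Portner showed that $\sH^\sv$ is contained in the sum of the spaces $\Per(G)$ over all graphs \cite{Portner}. Theorem \ref{zigzagthm} needs only one family of planar $\phi^4$ graphs, and for this family the inclusion is an equality.

\subsection{Reduction to two dimensions}
In two dimensions, (\ref{Pdef}) is a closed string integral of genus zero. Single-valuedness of such integrals was established in \cite{BD2}, \cite{SS}, \cite{VZ}. We say that $P_G^{(d)}$ \emph{reduces to two dimensions} if
\begin{equation}\label{reduction}
P^{(d)}_G(\nu)=\sum_m c_m(\nu)\,P^{(2)}_G(\nu+m)
\end{equation}
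with finitely many $m\in\ZZ^E$, $\sum_em_e=(1-k)n$, and rational functions $c_m$ over $\QQ$. We prove theorem \ref{mainthm} by such a reduction, and we determine when it exists.

\begin{thm}\label{redthm}
For a simple 3-connected graph $G$ the following are equivalent.
\begin{enumerate}
\item $G$ has vertex width at most three.
\item $P^{(d)}_G$ reduces to two dimensions for every even $d$.
\item $P^{(4)}_G$ reduces to two dimensions.
\end{enumerate}
\end{thm}

The closest earlier result is the recursion of F. Loebbert and S. Stawinski \cite{LS}. It obtains track-like conformal four-point integrals in even dimensions from two-dimensional ones by differentiation in the external variables. For graphical functions in even dimensions see \cite{BoSc}.

We use the dimension shifts of \cite{Tarasov} and the description of shift relations by differential operators in \cite{BBKP}. What decides between the two cases is whether the reduced Laplacian of $G$ can have corank three when all edge parameters are non-zero. The corresponding problem for real symmetric matrices was solved by H. van der Holst \cite{vdH}. Our passage from a minor to a larger graph follows the transversality method of Y. Colin de Verdi\`ere \cite{CdV}.

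\subsection{Non-planar graphs}
The six loop $\phi^4$ graph $K_{3,4}$ has the period \cite{S3}, \cite{Examples}
\begin{equation}\label{K34}
P(K_{3,4})=-\frac{6912}{5}\sum_{0<i<j}\frac1{i^3j^5}+\frac{928}{2625}\pi^8-2592\,\zeta(3)\zeta(5).
\end{equation}
The period conjecture for MZVs implies that this number is not in $\sH^\sv$, whose weight eight part is $\QQ\,\zeta(3)\zeta(5)$.

\begin{thm}\label{nonplanarthm}
If $G$ is non-planar and $P^{(4)}_G$ has single-valued expansions at all integer points, then $P(K_{3,4})\in\sH^\sv$.
\end{thm}

One case remains open. For planar graphs with a minor $O$, $H$ or $C$ we prove that there is no reduction to two dimensions. We do not exhibit a coefficient of such a graph that is conjecturally outside $\sH^\sv$.

\section{Period functions}\label{prelim}
\subsection{Schwinger parameters}
By power counting \cite{Wein}, the integral (\ref{Pdef}) converges absolutely if and only if
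$$\sum_{e\subseteq U}\mathrm{Re}\,\nu_e<k(|U|-1)$$
for all vertex sets $U$ with $2\leq|U|\leq n$. This domain is open and convex, and the integral is holomorphic on it.

Number the vertices $v_0,\ldots,v_n$, write $x_i=x_{v_i}$, and put $x_0=0$. Let $L^+$ be the Laplacian of $G$ with edge parameters $\alpha_e$. Let $L$ be $L^+$ without the row and the column of $v_0$. Then $\sum_e\alpha_eQ_e=\sum_{i,j\geq1}L_{ij}\,x_i\cdot x_j$, and
$$\Psi=\det L=\sum_{T\text{ spanning tree}}\ \prod_{e\in T}\alpha_e .$$
For positive $\alpha$ we write
$$\langle\phi\rangle=\int\phi(\alpha,x)\,\mathrm{e}^{-\sum_e\alpha_eQ_e}\prod_{i=1}^n\frac{\dd^dx_i}{\pi^k},\qquad\text{so that}\quad\langle1\rangle=\Psi^{-k}.$$
Fix an edge $e_0$. Integrals against $\Omega=\prod_{e\neq e_0}\dd\alpha_e/\alpha_e$ are taken over $\alpha_e>0$ with $\alpha_{e_0}=1$.

Assume that $\phi$ is rotation invariant and that $\phi(t^{-2}\alpha,tx)=t^{-dn}\phi(\alpha,x)$ for $t>0$. We can fix the scale either by $\|x_1\|=1$ or by $\alpha_{e_0}=1$. The unit sphere has volume $2\pi^k/\Gamma(k)$, so
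\begin{equation}\label{schwinger}
\int_{x_1=\one}\phi\;\mathrm{e}^{-\sum_e\alpha_eQ_e}\prod_e\frac{\dd\alpha_e}{\alpha_e}\prod_{i=2}^n\frac{\dd^dx_i}{\pi^k}=\Gamma(k)\int\langle\phi\rangle\,\Omega
\end{equation}
whenever one side is finite for $|\phi|$. With $\alpha^\nu=\prod_e\alpha_e^{\nu_e}$ we obtain
\begin{equation}\label{param}
P^{(d)}_G(\nu)=\frac{\Gamma(k)}{\prod_e\Gamma(\nu_e)}\int\frac{\alpha^\nu}{\Psi^k}\,\Omega .
\end{equation}

\subsection{Mellin transforms}
Let $\sR=\QQ[\alpha_e^{\pm1},\Psi^{-1}]$. Let $\sD$ be the $\QQ$ algebra of operators generated by the $\alpha_e^{\pm1}$ and the $\theta_e=\alpha_e\partial/\partial\alpha_e$. The letter $q$ always denotes a polynomial in variables indexed by the edges $e\neq e_0$. The following lemma is a version of a result in \cite{NP}.

\begin{lem}\label{mellinlem}
To every homogeneous $R\in\sR$ one can attach a meromorphic function $\sM[R]$ on the hyperplane $\sum_e\nu_e=-\deg R$ with the following properties.
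\begin{enumerate}
\item $\sM[R](\nu)=\int\alpha^\nu R\,\Omega$ wherever the integral converges absolutely.
\item $\sM$ is linear, $\sM[\alpha^mR](\nu)=\sM[R](\nu+m)$, and $\sM[\theta_eR]=-\nu_e\sM[R]$.
\item If $\sM[R]=0$, then $q(\theta)R=0$ for some $q\neq0$.
\end{enumerate}
\end{lem}
\begin{proof}
Set $\alpha_{e_0}=1$. Because $G$ is 2-connected, the Newton polytope $\Delta$ of $\Psi$ has full dimension. For an integer inner normal $y$ of a facet of $\Delta$, let $\ord_yR$ be the order of $R(t^y\alpha)$ at $t=0$. The integral in (1) converges absolutely if and only if
\begin{equation}\label{criterion}
y\cdot\mathrm{Re}\,\nu+\ord_yR>0\quad\text{for all facets.}
\end{equation}
To see necessity, integrate first along the orbits $t^y\alpha$. For sufficiency write $R=N/\Psi^j$ with a Laurent polynomial $N$ and $j\geq1$. Then (\ref{criterion}) says that $\mathrm{Re}\,\nu+m$ is interior to $j\Delta$ for every monomial $\alpha^m$ of $N$. Since $\Psi$ has positive coefficients, each term $\alpha^{\nu+m}/\Psi^j$ decays exponentially in $\ln\alpha$.

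No $\theta_e$ lowers any of the orders, and $y\cdot\theta-\ord_yR$ raises $\ord_y$. Hence for every bounded set of $\nu$ there is a $q\neq0$ such that $q(\theta)R$ satisfies (\ref{criterion}) on this set. Define
$$\sM[R](\nu)=\frac1{q(-\nu)}\int\alpha^\nu\,\big(q(\theta)R\big)\,\Omega .$$
Integration by parts shows that this is independent of $q$, and it gives (1) and (2). For $e=e_0$ use Euler's relation. Statement (3) follows from the injectivity of the Fourier transform in $\ln\alpha$.
\end{proof}

Thus (\ref{param}) continues $P_G^{(d)}$ meromorphically. The proof also shows that an absolutely convergent integral converges monomial by monomial. Therefore
\begin{equation}\label{PerR}
\Per(G)=\Big\{\int R\,\Omega:\ R\in\sR\text{ homogeneous of degree }0,\ \int|R|\,\Omega<\infty\Big\}.
\end{equation}

\subsection{Single-valued expansions}
The functions with a single-valued expansion at $m$ form an algebra which contains all rational functions over $\QQ$. From
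$$\frac{\Gamma(1-s)}{\Gamma(1+s)}=\exp\Big(2\gamma s+2\sum_{j\geq1}\frac{\zeta(2j+1)}{2j+1}s^{2j+1}\Big)$$
we see that
\begin{equation}\label{gammas}
\prod_e\frac{\Gamma(k-\nu_e)}{\Gamma(\nu_e)}
\end{equation}
has single-valued expansions at the integer points of $\Aff_k$. Euler's constant $\gamma$ cancels because $\sum_e\nu_e$ is fixed.

\begin{lem}\label{svlem}
Let $F$ have a single-valued expansion at $m$.
\begin{enumerate}
\item If $F$ is holomorphic at $m$, then its Taylor coefficients are in $\sH^\sv$.
\item Let $\Aff'$ be a rational affine subspace through $m$. If $F$ is holomorphic at some point of $\Aff'$, then $F|_{\Aff'}$ has a single-valued expansion at $m$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Apply a $\QQ$ linear map $\lambda:\CC\to\QQ$ which vanishes on $\sH^\sv$ to the Taylor coefficients of $bF$. This gives $b\cdot\lambda(F)=0$ in a ring of formal power series. So $\lambda(F)=0$ for all such $\lambda$.

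(2) Choose a partial derivative $\partial^\beta$ of minimal order with $\partial^\beta b|_{\Aff'}\neq0$. Then $\partial^\beta(bF)=(\partial^\beta b)F$ on the dense subset of $\Aff'$ where $F$ is holomorphic.
\end{proof}

\subsection{Minors}
If a 2-connected graph is a minor of $G$, then it can be reached from $G$ by deleting or contracting one edge at a time, with all intermediate graphs 2-connected \cite[\S4.3]{Oxley}. The reference states this for cycle matroids. That suffices here, because the matroid determines $\Psi$, and it determines the graph if the graph is 3-connected. The first part of the next lemma is in \cite{BrFeyn}.

\begin{lem}\label{minorlem}
Let $G'$ be a 2-connected minor of $G$.
\begin{enumerate}
\item $\Per(G')\subseteq\Per(G)$. Planar dual graphs have the same space $\Per$.
\item If $P_G^{(d)}$ has single-valued expansions at all integer points, then so has $P^{(d)}_{G'}$.
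\end{enumerate}
\end{lem}
\begin{proof}
We may assume that $G'$ is $G/e$ or $G\backslash e$, with $e\neq e_0$. Write $\Psi=\alpha_e\Psi_1+\Psi_0$, where $\Psi_1$ belongs to $G/e$ and $\Psi_0$ to $G\backslash e$. The inclusion in (1) follows from (\ref{PerR}) and
$$\frac1{\Psi_0^j}=\int_0^\infty\frac{j\Psi_1}{\Psi^{j+1}}\,\dd\alpha_e,\qquad
\frac1{\Psi_1^j}=\int_0^\infty\frac{j\Psi_0\,\alpha_e^{j-1}}{\Psi^{j+1}}\,\dd\alpha_e .$$
Duality is the substitution $\alpha\mapsto1/\alpha$.

For (2), integrate over $\alpha_e$ in (\ref{param}). With primes referring to the other edges,
$$P_G^{(d)}(\nu)=\frac{\Gamma(k-\nu_e)}{\prod_{f\neq e}\Gamma(\nu_f)}\int\alpha'^{\,\nu'}\,\Psi_1^{-\nu_e}\,\Psi_0^{\nu_e-k}\,\Omega'.$$
The last integral has a convex domain of convergence. Take $\nu'$ such that (\ref{param}) converges for $G'$. Put $\nu_e=0$ if $G'=G\backslash e$, and $\nu_e=k$ if $G'=G/e$. At this point the integrand decays exponentially in $\ln\alpha'$, so the integral also converges nearby. Hence $P^{(d)}_{G'}$ is the restriction of $P_G^{(d)}$ to $\nu_e=0$, or of $\Gamma(k)(k-\nu_e)P^{(d)}_G$ to $\nu_e=k$. Now apply lemma \ref{svlem}.
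\end{proof}

\subsection{Two dimensions}
Let $\sM_{0,n+2}$ be the space of distinct points $z_0=0,z_1=1,z_2,\ldots,z_n$ in $\CC$. Put
$$U=\prod(z_i-z_j)^{s_{ij}},\qquad|U|^2=\prod|z_i-z_j|^{2s_{ij}},\qquad\nabla=\dd+\dd\ln U\wedge,$$
with products over the pairs $i<j$ other than $(0,1)$. A Parke--Taylor form is
$$\frac{\dd z_2\wedge\cdots\wedge\dd z_n}{\prod_{i=1}^n(z_{\sigma(i)}-z_{\sigma(i-1)})}$$
for a permutation $\sigma$ of $0,\ldots,n$. We use two results from the work of F. Brown and C. Dupont \cite{BD2}.
\begin{description}
\item[B1] For generic $s$, the Parke--Taylor forms span the regular forms of top degree modulo the image of $\nabla$ (appendix of \cite{BD2}, see also \cite{ESV}).
\item[B2] For Parke--Taylor forms $\omega,\omega'$ the integral
\begin{equation}\label{Jdef}
J(\omega,\omega')=(2\pi\mathrm{i})^{1-n}\int_{\CC^{n-1}}|U|^2\,\omega\wedge\overline{\omega'}
\end{equation}
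converges on a non-empty open set of $s$. After multiplication by a product of rational linear forms, its continuation is holomorphic at $s=0$ with Taylor coefficients in $\sH^\sv$ (theorem 1.3 of \cite{BD2}).
\end{description}

\begin{prop}\label{2dprop}
For every graph $G$, the function $P^{(2)}_G$ has single-valued expansions at all integer points.
\end{prop}
\begin{proof}
For $n=1$ the function is 1. In general we merge parallel edges and give missing edges the weight zero. The domain of convergence of (\ref{Pdef}) is open, so by lemma \ref{svlem} it suffices to treat the complete graph.

We define (\ref{Jdef}) for all regular top forms $\omega,\omega'$ over $\QQ$. Consider a chart of the compactification $\overline{\sM}_{0,n+2}$ in which the boundary is $t_1\cdots t_r=0$. There the integrand is $\prod_j|t_j|^{2\sigma_j}t_j^{a_j}\overline{t}_j^{\,b_j}$ times a smooth form which is entire in $s$. The $a_j,b_j$ are integers and the $\sigma_j$ are linearly independent linear forms in $s$. After multiplication by a smooth function with compact support in the chart, the integral converges for large $\mathrm{Re}\,\sigma_j$ and continues meromorphically.

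A partition of unity now defines $J(\omega,\omega')$ as a meromorphic function of $s$. By passing to common refinements one sees that it is independent of the partition. It agrees with the integral (\ref{Jdef}) on any open set where that converges absolutely. Extend $J$ bilinearly over $\QQ(s)$, without conjugating $s$. By Stokes' theorem in each chart, $J$ vanishes if one of its arguments is in the image of $\nabla$: the terms with derivatives of the partition of unity add up to zero.

Apply {\bf B1} at a point $s$ with algebraically independent coordinates. It follows that $J(\omega,\omega')$ is a $\QQ(s)$ linear combination of the integrals in {\bf B2}. So it has a single-valued expansion at $s=0$. Finally, for an integer point $m$ we have $P_G^{(2)}(m-s)=\pm J(\omega,\omega)$ with $\omega=\prod(z_i-z_j)^{-m_{ij}}\dd z_2\wedge\cdots\wedge\dd z_n$.
\end{proof}

\section{Graphs of vertex width three}
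\subsection{Raising the dimension}
In this subsection $G$ is simple, 3-connected, and of vertex width at most three.

\begin{lem}\label{orderlem}
The vertices can be numbered so that for each $j\geq3$ some vertex $r_j\in\{v_0,\ldots,v_{j-1}\}$ is adjacent to $v_j$ and to no $v_i$ with $i>j$. We may take $r_3=v_0$. Its neighbors are then $v_1,v_2,v_3$.
\end{lem}
\begin{proof}
Add the edges in an order of width at most three, and number the vertices by first appearance. Call a vertex finished once all its edges have been added. Call it active if it has appeared and is not finished.

Let $j\geq3$ and let $e$ be the first edge at $v_j$. After $e$ has been added, at least $j+1$ vertices have appeared, so at least $j-2$ are finished. Before $e$ is added, at most $j$ vertices have appeared. If one of them is finished, then the active vertices separate it from $v_j$, so three vertices are active. In either case at most $j-3$ vertices are finished before $e$.

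Hence $e$ finishes one of its ends. All degrees are at least three, so this end $r_j$ appeared before $e$. Its neighbors other than $v_j$ also appeared before $e$. Finally we permute $v_0,v_1,v_2$ so that $r_3=v_0$. This vertex has at least three neighbors, all among $v_1,v_2,v_3$.
\end{proof}

Let $I$ be the ring generated by the scalar products $x_i\cdot x_j$ over $\QQ[\alpha_e^{\pm1}]$.

\begin{lem}\label{numlem}
For every $\phi\in I$ we have $\langle\phi\rangle\in\sD\Psi^{-k}$.
\end{lem}
\begin{proof}
Put $F_v=\sum_{w\sim v}\alpha_{vw}(x_v-x_w)$. Then $F_{v_0}=-\sum_{v\neq v_0}F_v$. We calculate modulo the ideal of $I$ generated by the $F_v\cdot x_j$ with $v\neq v_0$.

The relation $F_{r_j}\equiv0$ expresses $x_j$ by vectors with smaller index, because the coefficient $-\alpha_{r_jv_j}$ of $x_j$ is invertible. So the quotient ring is generated by $\|x_1\|^2$, $\|x_2\|^2$ and $x_1\cdot x_2$. By squaring $\alpha_{v_0v_3}x_3\equiv-\alpha_{v_0v_1}x_1-\alpha_{v_0v_2}x_2$ we can replace the generator $x_1\cdot x_2$ with $\|x_3\|^2$. The three generators are now the quadrics $Q_e$ of the edges at $v_0$.

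Thus a $\phi$ which is homogeneous in $x$ is a polynomial in these $Q_e$ over $\QQ[\alpha_e^{\pm1}]$, plus terms $(F_v\cdot x_j)\psi$ of the same degree with $\psi\in I$ and $v\neq v_0$. The first part contributes to $\sD\Psi^{-k}$ because
$$\Big\langle\prod_eQ_e^{i_e}\Big\rangle=\prod_e\Big(-\frac{\partial}{\partial\alpha_e}\Big)^{i_e}\Psi^{-k}.$$
The gradient of $\sum_e\alpha_eQ_e$ with respect to $x_v$ is $2F_v$. Integration by parts gives
$$\langle(F_v\cdot x_j)\psi\rangle=\tfrac12\langle\mathrm{div}_{x_v}(x_j\psi)\rangle .$$
The divergence is in $I$ and has lower degree. The lemma follows by induction over the degree.
\end{proof}

\begin{prop}\label{raiseprop}
For every $k\geq1$ we have $\Psi^{-k}\in\sD\Psi^{-1}$. Hence $P^{(2k)}_G$ reduces to two dimensions.
\end{prop}
\begin{proof}
In dimension $d=2k$, Wick's theorem gives
$$\big\langle(x_a\cdot x_i)(x_b\cdot x_j)-(x_a\cdot x_j)(x_b\cdot x_i)\big\rangle
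=\frac{d(d-1)}4\,\big(L^{-1}_{ai}L^{-1}_{bj}-L^{-1}_{aj}L^{-1}_{bi}\big)\,\Psi^{-k}.$$
By Jacobi's identity, the $2\times2$ minors of $L^{-1}$ are $\pm\mu/\Psi$, where $\mu$ runs through the minors of $L$ of size $n-2$. Lemma \ref{numlem} therefore gives $\mu\Psi^{-k-1}\in\sD\Psi^{-k}$ for all these minors.

The submatrix of $L^+$ with rows $r_3,\ldots,r_n$ and columns $v_3,\ldots,v_n$ is triangular. Its determinant is the monomial $\pm\prod_j\alpha_{r_jv_j}$. The row of $v_0$ in $L^+$ is minus the sum of the other rows, so this monomial is an integer linear combination of the minors $\mu$. Monomials are invertible in $\sD$. Hence $\Psi^{-k-1}\in\sD\Psi^{-k}$, and the first claim follows by induction over $k$.

We may keep only the homogeneous component of degree $(1-k)n$ of the operator that maps $\Psi^{-1}$ to $\Psi^{-k}$. Then lemma \ref{mellinlem} and (\ref{param}) give (\ref{reduction}), because $\Gamma(\nu_e+m_e)/\Gamma(\nu_e)$ is rational.
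\end{proof}

\subsection{Single-valuedness}
\begin{proof}[Proof of theorem \ref{mainthm}]
We use induction over the number of vertices. For two vertices the period function is 1. Otherwise we merge parallel edges, so that $G$ is simple. The period function of the triangle is (\ref{gammas}).

Assume that $G$ has at least four vertices. If $G$ is 3-connected, then it has vertex width at most three by \cite{BCDY}. The claim follows from propositions \ref{raiseprop} and \ref{2dprop}.

Otherwise choose 0 and 1 to be a pair of vertices that separates $G$ into two parts. Add a new edge $01$ to each part. This gives 2-connected minors $G_1,G_2$ of $G$ with fewer vertices. The integral (\ref{Pdef}) factorizes as $P^{(d)}_G=P^{(d)}_{G_1}P^{(d)}_{G_2}$. The weights of the new edges are fixed by the condition on the sum of the weights, and they are integers at integer $\nu$. This completes the induction.

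The statement about $\Per(G)$ follows from lemma \ref{svlem}.
\end{proof}

\subsection{Constructible periods}
Call a function of $z\in\RR^d$ \emph{constructible} if it arises from the constant 1 by the following operations:
\begin{enumerate}
\item multiplication by integer powers of $\|z\|^2$ and $\|z-\one\|^2$;
\item appending an edge of integer weight $c$, that is, the convergent integral $f\mapsto\pi^{-k}\int f(x)\|x-z\|^{-2c}\,\dd^dx$;
\item the substitutions $z\mapsto\one-z$ and $z\mapsto z/\|z\|^2$.
\end{enumerate}
A \emph{constructible period} is a convergent integral $\pi^{-k}\int f_1f_2\,\dd^dz$ with constructible $f_1,f_2$. Permutations of the labels of a completed graph act through (3) \cite{GF}. So this definition includes the constructible periods of \cite{GF}, which have $d=4$ and $c=1$.

\begin{cor}\label{constrcor}
In every even dimension, all constructible periods are in $\sH^\sv$.
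\end{cor}
\begin{proof}
Every constructible function is the integral of a weighted path which ends in $z$ and whose vertices are joined to 0 and 1 with integer weights. This form is clearly preserved by (1) and (2). For (3), apply the same substitution to all integration variables. The reflection exchanges 0 and 1. The inversion only changes the weights of the edges to 0, and it changes them by integers.

Gluing two such paths at $z$ shows that a constructible period is a convergent integral (\ref{Pdef}) for a graph $\widehat G_{2^{\{r\}}}$ with integer weights. Apply theorem \ref{mainthm} and lemma \ref{svlem}.
\end{proof}

\subsection{Zig-zag periods}
\begin{proof}[Proof of theorem \ref{zigzagthm}]
We have $\Per(Z_\ell)\subseteq\sH^\sv$ by theorem \ref{mainthm}. The double edge is a minor of $Z_\ell$, so $1\in\Per(Z_\ell)$.

By the shuffle relations and $\sL_0(1)=\sL_1(1)=0$, the single-valued MZVs of weight $j\geq1$ are spanned by the $\sL_w(1)$ with $w=a_1\cdots a_j$, $a_1=1$ and $a_j=0$. For these words one has the absolutely convergent integral
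\begin{equation}\label{svint}
\sL_w(1)=\pm\int_{\CC^j}\frac{1}{\zz_1(\zz_2-\zz_1)\cdots(\zz_j-\zz_{j-1})(1-\zz_j)}\prod_{i=1}^j\frac{\dd^2z_i}{\pi(z_i-a_i)},
\end{equation}
see \cite{BD1}, \cite{BD2}. Include a factor $1/(1-0)$ for the edge $01$. Then every edge $e$ of $G=\widehat G_{2a_2\cdots a_{j-1}2}$ carries exactly one factor $1/z_e$ or $1/\zz_e$, where $z_e$ is the difference of its ends. Each type occurs $j+1$ times. Write
$$\frac1{z_e}=\int_0^\infty\zz_e\,\mathrm{e}^{-\alpha_e|z_e|^2}\,\dd\alpha_e,$$
and likewise for $1/\zz_e$. This preserves absolute convergence, and it brings (\ref{svint}) into the form (\ref{schwinger}) with $d=2$. By Wick's theorem $\langle\phi\rangle\in\sR$. So $\sL_w(1)\in\Per(G)$ by (\ref{PerR}).

For $j\leq r$, the word $a_2\cdots a_{j-1}$ is a subsequence of $(01)^{\{r-2\}}$. A letter is removed by deleting its edge to 0 or 1 and contracting an adjacent edge of the path. Hence $G$ is a minor of $\widehat G_{2(01)^{\{r-2\}}2}$, which is the dual of $Z_{2r-1}$. Lemma \ref{minorlem} completes the proof.
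\end{proof}

\section{The obstruction to a reduction}
\subsection{Stresses}
Let $\alpha\in(\CC^\times)^E$ be a point at which $L$ has corank three. A basis of the kernel assigns a point $x_v\in\CC^3$ to each vertex. The kernel of $L^+$ consists of the affine functions evaluated at these points. At each vertex $v$ the \emph{forces} $\alpha_{vw}(x_w-x_v)$ add up to zero. We write $x_e=x_v-x_w$ for $e=vw$, with any fixed orientation.

Because $L$ is symmetric, it has an invertible principal submatrix of size $n-3$. Near $\alpha$, let $S$ be the Schur complement of this submatrix. It is a symmetric $3\times3$ matrix, and $\Psi$ is $\det S$ times a non-vanishing function. The corank three locus near $\alpha$ is $Z=\{S=0\}$. On $Z$ the $x_v$ can be chosen holomorphically in such a way that
\begin{equation}\label{dS}
\dd S=\sum_ex_ex_e^T\,\dd\alpha_e .
\end{equation}

\begin{defn}
The point $\alpha$ is a \emph{good stress} if the following conditions hold.
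\begin{description}
\item[S1] The $x_ex_e^T$ span the symmetric $3\times3$ matrices.
\item[S2] The $x_v$ are distinct. At no vertex does a non-empty proper subset of the forces add up to zero.
\item[S3] If $m\in\CC^E$ and $\sum_em_e\alpha_ex_ex_e^T$ vanishes identically on $Z$, then all $m_e$ are equal.
\end{description}
\end{defn}

Condition {\bf S1} is a form of the strong Arnold property of \cite{CdV}. By (\ref{dS}) it says that the six entries of $S$ are part of a local coordinate system. In particular $Z$ is a manifold.

\subsection{A residue}
\begin{prop}\label{obstrprop}
If $G$ has a good stress, then $P^{(4)}_G$ does not reduce to two dimensions.
\end{prop}
\begin{proof}
Assume (\ref{reduction}) for $d=4$ and clear the denominators. By parts (2) and (3) of lemma \ref{mellinlem} there is a $q\neq0$ with
\begin{equation}\label{qrel}
q(\theta)\Psi^{-2}\in\sD\Psi^{-1}.
\end{equation}
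We rescale the stress and work on the slice $\alpha_{e_0}=1$. Euler's relation eliminates $\theta_{e_0}$ from (\ref{qrel}). The entries of $S$ remain part of a coordinate system, because $\sum_e\alpha_ex_ex_e^T=0$ on $Z$.

We first construct a residue along $Z$. Let $\Sigma$ be the compact six-dimensional manifold of symmetric unitary $3\times3$ matrices. The group $U(3)$ acts transitively on $\Sigma$ by $S\mapsto gSg^T$, and it preserves the form $(\det S)^{-2}\dd^6S$. This form does not vanish on the tangent space at the identity, which consists of the imaginary symmetric matrices. So it is a constant multiple of a volume form on $\Sigma$, and its integral $\kappa$ is not zero. For small $\epsilon>0$ and $f$ holomorphic outside $\det S=0$ put
$$\rho(f)=\int_{S\in\epsilon\Sigma}f\,\dd^6S .$$
This is a function of the remaining coordinates. The rotations $S\mapsto\mathrm{e}^{\mathrm{i}\varphi}S$ show that $\rho$ annihilates every term which is homogeneous in $S$ of degree different from $-6$. For holomorphic $h$ we obtain
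\begin{equation}\label{rho}
\rho\Big(\frac h{\det S}\Big)=0,\qquad\rho\Big(\frac h{(\det S)^2}\Big)=\kappa\,h|_Z .
\end{equation}

Let $\sN$ be the space of all $f$ with $\rho(hf)=0$ for every holomorphic $h$. It is stable under holomorphic differential operators. For derivatives in $S$ this is Stokes' theorem, and for the other coordinates one differentiates under the integral. Let $\ell=\mathrm{tr}(MS)$ for a constant symmetric matrix $M$. By (\ref{rho}), the space $\sN$ contains $\Psi^{-1}$ and $\ell\Psi^{-2}$.

Let $q$ have degree $r$ and leading form $q_r$. Commuting the factors $\ell$ to the right gives
$$\ell^r\,q(\theta)=(-1)^rr!\,q_r\big((\theta_e\ell)_e\big)+A\circ\ell$$
with a holomorphic differential operator $A$. Apply this to $\Psi^{-2}$. By (\ref{qrel}) the left hand side gives an element of $\sN$, and so does the last term. From (\ref{rho}) we conclude
\begin{equation}\label{symbol}
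q_r\big((\theta_e\ell)_e\big)=0\quad\text{on $Z$, for all }M.
\end{equation}

The pairs $(\alpha,\vartheta)$ with $\alpha\in Z$ and $\vartheta_e=\theta_e\ell$ form the conormal bundle of $Z$ in the coordinates $\ln\alpha$. It has dimension $|E|-1$ and is Lagrangian for $\sum_e\dd\vartheta_e\wedge\dd\ln\alpha_e$. On a non-empty open subset, the projection to $\vartheta$ has constant rank and maps onto a submanifold $\Theta$. By (\ref{symbol}), $\Theta$ has codimension $c\geq1$. The fiber over $\vartheta$ has dimension $c$, and its tangent vectors annihilate $T_\vartheta\Theta$. So in the coordinates $\ln\alpha$ this fiber is open in an affine subspace. Hence through every point $\alpha$ of a non-empty open subset of $Z$ there is an arc $t\mapsto(\alpha_e\mathrm{e}^{tm_e})_e$ in $Z$, with some $m\neq0$.

Let $\overline Z$ be the Zariski closure of $Z$ in the torus. It is irreducible, and it agrees with $Z$ near the stress because corank at least three is an algebraic condition. The Zariski closure of each arc is a coset $\alpha T\subseteq\overline Z$ of a subtorus $T$ of positive dimension. There are only countably many subtori, and each set $\{\alpha\in\overline Z:\alpha T\subseteq\overline Z\}$ is Zariski closed. By Baire's theorem one of these sets is all of $\overline Z$.

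Thus a fixed non-zero vector field $\sum_em_e\theta_e$ with $m_{e_0}=0$ is tangent to $Z$. By (\ref{dS}) and homogeneity this contradicts {\bf S3}.
\end{proof}

\subsection{The five excluded minors}
\begin{lem}\label{circuitlem}
Let $L$ have corank three at $\alpha\in(\CC^\times)^E$, with $G$ simple. Assume that {\bf S1} holds, that the $x_v$ are distinct, and that at each vertex the edge vectors satisfy only one linear relation up to scale. Then $\alpha$ is a good stress.
\end{lem}
\begin{proof}
The relation at a vertex is the balance of forces, in which no coefficient vanishes. This gives {\bf S2}.

Let $h\in\ker L^+$ be close to the constant function 1. The parameters $h_vh_w\alpha_{vw}$ have the Laplacian $\mathrm{diag}(h)L^+\mathrm{diag}(h)$. So they define a point of $Z$, at which $(1/h_v)_v$ is a kernel vector. For $m$ as in {\bf S3} we obtain
$$\sum_{vw\in E}m_{vw}\alpha_{vw}\frac{(h_v-h_w)^2}{h_vh_w}=0 .$$
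This is an identity of rational functions on $\ker L^+$. The linear forms $h\mapsto h_v$ are pairwise non-proportional, because the $x_v$ are distinct. The residue at $h_v=0$ gives $\sum_{w\sim v}m_{vw}\alpha_{vw}h_w=0$ for all affine functions $h$ which vanish at $x_v$. Hence
$$\sum_{w\sim v}m_{vw}\alpha_{vw}(x_w-x_v)=0 .$$
By the uniqueness of the relation, $m$ is constant on the edges at $v$. Since $G$ is connected, $m$ is constant.
\end{proof}

\begin{lem}\label{fivelem}
Every graph in $\sF$ has a good stress.
\end{lem}
\begin{proof}
We check the assumptions of lemma \ref{circuitlem}. Condition {\bf S1} means that no non-zero quadratic form vanishes on all edge vectors. A form which vanishes on the edges of a non-degenerate triangle vanishes on its plane. So {\bf S1} holds if three triangles at one vertex span different planes.

For $K_5$ take five points of which no four are coplanar. There are $s_v\neq0$ with $\sum s_v=0$ and $\sum s_vx_v=0$. For $\alpha_{vw}=-s_vs_w$ the matrix $L^+=ss^T$ has rank one. At each vertex the four edge vectors span $\CC^3$, and {\bf S1} holds.

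For $K_{3,3}$ take the points $(i,0,0)$ and $(0,j,1)$ with $i,j\in\{-1,0,1\}$. Put $\alpha_{ij}=s_is_j$ with $(s_{-1},s_0,s_1)=(1,-2,1)$. Then $L^+$ has zero diagonal and rank two, and the forces balance. At each vertex the three edge vectors span a plane. The nine edge vectors $(-i,j,1)$ lie on no conic.

For $O$, with opposite vertices $i$ and $i'$, let $L^+$ be the Gram matrix of
$$g_1=(-5,0),\quad g_2=(1,1),\quad g_3=(1,2),$$
$$g_{1'}=(0,-1),\quad g_{2'}=(1,-1),\quad g_{3'}=(2,-1).$$
These vectors add up to zero, and the only orthogonal pairs are $g_i,g_{i'}$. So $L^+$ is a Laplacian of $O$ of rank two with non-zero parameters. Its kernel consists of the linear relations among the $g_v$. No two $g_v$ are parallel, so no non-zero kernel vector vanishes at four vertices. This means that no four $x_v$ are coplanar, and the assumptions follow as for $K_5$.

For $H$ and $C$ we use the electrical star-triangle transformation. Eliminating the center of a star with parameters $\beta_1,\beta_2,\beta_3$ produces a triangle with $\alpha_{ij}=\beta_i\beta_j/(\beta_1+\beta_2+\beta_3)$. It preserves the corank and the positions of the other vertices. The triangles $123$ and $1'2'3'$ of $O$ have $(\alpha_{23},\alpha_{13},\alpha_{12})=(-3,5,5)$ and $(-3,-1,-1)$. They come from the stars $(5/3,-1,-1)$ and $(-7/3,-7,-7)$, with centers
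$$c=-5x_1+3x_2+3x_3,\qquad c'=(x_{1'}+3x_{2'}+3x_{3'})/7 .$$
Each center lies in the plane of its triangle and on none of the three sides, so it differs from the six old points. The kernel vector $(0,0,0,1,-2,1)$ has the values $0$ at $c$ and $-2/7$ at $c'$, so $c\neq c'$.

The edges of a star give three different directions in the plane of its triangle, so {\bf S1} is preserved. At each three-valent vertex of $H$ or $C$ the edge vectors span a plane. The four-valent vertices of $H$ are the same as in $O$.
\end{proof}

\subsection{Larger graphs}
\begin{lem}\label{liftlem}
If $G'=G\backslash e$ or $G'=G/e$ is 2-connected and has a good stress, then $G$ has a good stress.
\end{lem}
\begin{proof}
Let $\alpha'$ denote the parameters of $G'$. We construct symmetric matrices $\widetilde L(\alpha',\beta)$ which are holomorphic near the given stress and $\beta=0$. At $\beta=0$ they equal the matrix $L'$ of $G'$. For $\beta\neq0$ their kernel is identified with that of $L$.

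For a deletion put $\beta=\alpha_e$, $\widetilde L=L$, and $\xi=x_e$. At the given stress $\xi\neq0$, because the vertices of $G'$ have distinct positions.

For a contraction of $e=vw$ put $\beta=1/\alpha_e$. In the quadratic form of $L$, use $t=x_v-x_w$ as a coordinate in place of $x_v$, where $v\neq v_0$. The form becomes
$$(\beta^{-1}+a)t^2+2t\,b^Tx'+x'^{\,T}L'x',$$
with $a$ and $b$ linear in $\alpha'$. Eliminating $t$ gives $\widetilde L=L'-\beta\,bb^T/(1+a\beta)$. On its kernel, $\xi=\alpha_ex_e=-b^Tx'/(1+a\beta)$ is holomorphic. At $\beta=0$ it is the sum of the forces of the other edges at $v$. These edges form a non-empty proper subset of the edges at the contracted vertex, so $\xi\neq0$ by {\bf S2}.

In both cases {\bf S1} for $G'$ shows that the corank three locus $\widetilde Z$ of $\widetilde L$ is locally a connected manifold on which $\dd\beta\neq0$. Its intersection with $\beta=0$ is the locus $Z'$ of $G'$. On $\widetilde Z$ we have $\alpha_ex_ex_e^T=\beta\,\xi\xi^T$. Take a point of $\widetilde Z$ with $\beta\neq0$ close to the given stress. It satisfies {\bf S1} by continuity.

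For {\bf S2}, note that $x_e\neq0$ and that all other pairs of vertices stay distinct. Consider a non-empty proper subset of the edges at a vertex. Passing to the complement, we may assume that it does not contain $e$. If it consists of all edges other than $e$ at an end of $e$, then its total force is $\pm\alpha_ex_e\neq0$. Otherwise it is a non-empty proper subset of the edges at a vertex of $G'$, and its total force is non-zero by continuity.

For {\bf S3}, an identity $\sum_fm_f\alpha_fx_fx_f^T=0$ near the chosen point extends analytically to $\widetilde Z$. Its restriction to $Z'$ shows that the $m_f$ with $f\neq e$ have a common value $m_0$. Subtracting $m_0\sum_f\alpha_fx_fx_f^T=0$ leaves $(m_e-m_0)\beta\,\xi\xi^T=0$. So $m_e=m_0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{redthm}]
Proposition \ref{raiseprop} shows that (1) implies (2), which implies (3). If (1) fails, then $G$ has a minor in $\sF$ by \cite{BCDY}. By lemmas \ref{fivelem} and \ref{liftlem}, every 2-connected graph with such a minor has a good stress. So (3) fails by proposition \ref{obstrprop}.
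\end{proof}

\section{Non-planar graphs}
In this section $d=4$. A function of $z\in\RR^4$ which is invariant under rotations about $\one$ is regarded as a function of a complex variable $z=t+\mathrm{i}y$ with $y>0$. Then $\dd^4z/\pi^2=(4/\pi)y^2\,\dd t\,\dd y$. We put $u=|z|^2$ and $v=|z-1|^2$.

\subsection{The three-valent star}
Let
$$B(a,b,c)=\int\frac{\dd^4x}{\pi^2}\,\frac1{\|x\|^{2a}\|x-\one\|^{2b}\|x-z\|^{2c}} .$$
Expand the last two propagators in Gegenbauer polynomials as in \cite{GF}, and integrate over the radius. For $|z|<1$ and $0<\mathrm{Re}\,a<2$ this gives
\begin{equation}\label{Bseries}
B(a,1,1)=\frac1{1-a}\sum_{j\geq1}\frac{z^j-\zz^j}{z-\zz}\Big(\frac1{j+a-1}-\frac{u^{1-a}}{j+1-a}\Big).
\end{equation}
By scaling, the inversion $z\mapsto1/\zz$ multiplies $B(a,1,1)$ by $u^a$. At $a=1$ we obtain
$$\Phi=B(1,1,1)=\frac{2D}y,\qquad D=\mathrm{Im}\,\Li_2(z)+\arg(1-z)\ln|z| .$$
Define $\widetilde B_\epsilon=\epsilon(1-\epsilon)B(2-\epsilon,1,1)$, continued to small complex $\epsilon$ by (\ref{Bseries}) and inversion.

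\begin{lem}\label{starlem}
We have
\begin{align*}
B(1+\epsilon,1,1)&=\Phi\,\big(1-\tfrac\epsilon2\ln u\big)+O(\epsilon^2),\\
B(1,1+\epsilon,1)&=\Phi\,\big(1-\tfrac\epsilon2\ln v\big)+O(\epsilon^2),\\
u\widetilde B_\epsilon&=u^\epsilon-\epsilon\ln v-\tfrac{\epsilon^2}2\ln u\ln v-\epsilon^2\,t\,\Phi+O(\epsilon^3).
\end{align*}
\end{lem}
\begin{proof}
By (\ref{Bseries}) and inversion, $u^{\epsilon/2}B(1+\epsilon,1,1)$ is even in $\epsilon$. This gives the first formula. The second follows by $z\mapsto\one-z$.

For the third let $\epsilon$ be real and $\lambda_\epsilon(z)=\sum_{j\geq1}z^j/(j+\epsilon)$. Shifting the index in (\ref{Bseries}) yields, for $|z|<1$,
$$u\widetilde B_\epsilon=u^\epsilon+\epsilon\,\frac{zA-\zz\overline A}{z-\zz},\qquad A=u^\epsilon\lambda_\epsilon(z)+\lambda_{-\epsilon}(\zz).$$
The fraction equals $\mathrm{Re}\,A+(t/y)\,\mathrm{Im}\,A$. From $\lambda_\epsilon=\Li_1-\epsilon\Li_2+O(\epsilon^2)$ we get
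$$A=-\ln v-\epsilon\,\big(\tfrac12\ln u\ln v+2\mathrm{i}D\big)+O(\epsilon^2).$$
This proves the third formula for $|z|<1$. Inversion multiplies both of its sides by $u^{-\epsilon}$, up to $O(\epsilon^3)$. So it also holds for $|z|>1$.
\end{proof}

\begin{lem}\label{Wlem}
We have
$$\int\frac{\dd^4z}{\pi^2}\,\Phi^3\,\frac tu\,\ln\frac vu=-\frac18P(K_{3,4}).$$
\end{lem}
\begin{proof}
The measure $\Phi^3(t/u)\,\dd^4z$ is invariant under inversion, while $\ln u$ changes sign. So only $\ln v$ contributes. From $\dd D=\ln|z|\,\dd\arg(1-z)-\ln|1-z|\,\dd\arg z$ we obtain
$$\partial_yD=-\frac12\Big(\frac tu\ln v+\frac{1-t}v\ln u\Big).$$
The function $D^4/y$ tends to zero for $y\to0$ and for $y\to\infty$. Integration by parts gives
$$P(K_{3,4})=\int\frac{\dd^4z}{\pi^2}\,\Phi^4=\frac{64}\pi\int\frac{D^4}{y^2}\,\dd t\,\dd y=8\int\frac{\dd^4z}{\pi^2}\,\Phi^3\,\partial_yD .$$
The two terms of $\partial_yD$ contribute equally, by the symmetry $t\mapsto1-t$.
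\end{proof}

\subsection{The graphs $K_{3,3}$ and $K_5$}
\begin{proof}[Proof of theorem \ref{nonplanarthm}]
By Wagner's theorem and lemma \ref{minorlem} it suffices to treat $K_{3,3}$ and $K_5$.

Let $0,1,z$ be one vertex class of $K_{3,3}$. Then
\begin{equation}\label{K33}
P^{(4)}_{K_{3,3}}=\int\frac{\dd^4z}{\pi^2}\prod_{j=1}^3B(a_j,b_j,c_j),\qquad\sum_j(a_j+b_j+c_j)=10 .
\end{equation}
Consider
$$F(\epsilon,\eta)=\int\frac{\dd^4z}{\pi^2}\,B(1,1+\eta,1)\,B(1+\epsilon-\eta,1,1)\,\widetilde B_\epsilon .$$
Fix a small $\delta>0$. Uniformly for sufficiently small complex $\epsilon,\eta$, the integrand is $O(u^{-1-\delta})$ at 0, $O(v^{-1/2-\delta})$ at 1, and $O(u^{-3+\delta})$ at infinity. The first two factors are bounded by power counting. For the third use inversion and (\ref{Bseries}), together with
$$\frac1{j+s}=\int_0^1\tau^{j+s-1}\dd\tau,\qquad\sum_{j\geq1}\frac{z^j-\zz^j}{z-\zz}\,\tau^{j-1}=\frac1{|1-\tau z|^2}.$$
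These give $u\widetilde B_\epsilon=O(u^{-|\epsilon|}v^{-1/2})$ for $|z|<1$.

So $F$ is holomorphic at the origin and may be expanded under the integral. For small $\epsilon>0$ it is $\epsilon(1-\epsilon)$ times a convergent integral (\ref{K33}). If $P^{(4)}_{K_{3,3}}$ has single-valued expansions, then by lemma \ref{svlem} all Taylor coefficients of $F$ are in $\sH^\sv$.

Insert the third formula of lemma \ref{starlem} and take the coefficient of $\epsilon^2\eta$. The terms without $t\Phi$ contribute rational multiples of Taylor coefficients of
$$\int\frac{\dd^4z}{\pi^2}\,B(1,1+\eta,1)\,B(1+\epsilon-\eta,1,1)\,u^{\sigma-1}v^\tau$$
at $\epsilon=\eta=\sigma=\tau=0$. This is the period function of $\widehat G_{222}$ near a convergent integer point. So these contributions are in $\sH^\sv$ by theorem \ref{mainthm}. By lemmas \ref{starlem} and \ref{Wlem} the remaining term is
$$\frac12\int\frac{\dd^4z}{\pi^2}\,\Phi^3\,\frac tu\,\ln\frac vu=-\frac1{16}P(K_{3,4}).$$
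This proves the theorem for $K_{3,3}$.

For $K_5$ we use two formulas of K. Symanzik \cite{Symanzik}. The first states that, with $g=4-a-b-c$, the product $\Gamma(a)\Gamma(b)\Gamma(c)\Gamma(g)B(a,b,c)$ is the Mellin--Barnes integral over $\sigma,\tau$ of
$$u^\sigma v^\tau\,\Gamma(-\sigma)\Gamma(-\tau)\Gamma(2-a-c-\sigma)\Gamma(2-b-c-\tau)\Gamma(c+\sigma+\tau)\Gamma(2-g+\sigma+\tau).$$
So this product is invariant under $(a,b,c,g)\mapsto(2-b,2-a,2-g,2-c)$.

Apply this symmetry to the three stars in (\ref{K33}), with centers $x_1,x_2,x_3$. Afterwards the edges at $z$ have the weights $2-g_j$, and $g_1+g_2+g_3=2$. The second formula is the star-triangle identity
$$\int\frac{\dd^4z}{\pi^2}\prod_{j=1}^3\frac1{\|z-x_j\|^{2(2-g_j)}}=\prod_{j=1}^3\frac{\Gamma(g_j)}{\Gamma(2-g_j)}\,\frac1{\|x_{j+1}-x_{j+2}\|^{2g_j}},$$
with indices modulo three. It gives
\begin{equation}\label{K33K5}
P^{(4)}_{K_{3,3}}(\nu)=\prod_e\frac{\Gamma(2-\nu_e)}{\Gamma(\nu_e)}\;P^{(4)}_{K_5}(\nu').
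\end{equation}
Here $K_5$ has the vertices $0,1,x_1,x_2,x_3$. Its edges $0x_j$, $1x_j$ and $x_{j+1}x_{j+2}$ have the weights $2-b_j$, $2-a_j$ and $g_j$.

All integrals converge near the point where every $\nu_e$ equals $10/9$. So $\nu\mapsto\nu'$ is an injective integer affine map whose image meets the domain of convergence for $K_5$. By lemma \ref{svlem}, (\ref{gammas}) and (\ref{K33K5}), single-valued expansions for $K_5$ imply single-valued expansions for $K_{3,3}$.
\end{proof}

\end{document}
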